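# Proof of hyperchaos in linear and quadratic optomechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyperchaos, the exponential growth of perturbations in two independent directions, has been found numerically in a sideband-resolved optomechanical cavity with quadratic coupling. Here we prove that it occurs in the single-mode optomechanical equations with a constant drive, and that neither quadratic coupling nor resolved sidebands are needed. For linear or quadratic coupling, every cavity linewidth, and every sufficiently small mechanical damping, an open set of pump powers and detunings yields a horseshoe with two unstable directions. For large linewidth we also construct a trapping region in which the return map approaches two interlaced logistic maps. Under weak laser phase noise, every trajectory in this region almost surely has two positive Lyapunov exponents, whose limiting value we find exactly. The proofs are analytic and use no numerical input.

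---

Radiation pressure couples the light in an optical cavity to a mechanical oscillator [1]. With one optical and one mechanical mode, the classical phase space has four dimensions. This small system already shows multistability [2], period doubling and chaos [3,4].

Four is also the smallest dimension in which a flow can be hyperchaotic, meaning that two Lyapunov exponents (LEs) are positive [5]. Halef and Shomroni [6] found hyperchaos numerically for quadratic coupling. In their scans it appeared only for cavity linewidths below about 0.6 of the mechanical frequency. They suggested that it arises when periodic orbits acquire a second unstable direction. More positive LEs have since been reported, again numerically, in a model with two mechanical modes [7]. Hyperchaotic sets have been established with computer assistance in the four-dimensional Rössler system [8]. We know of no proof for an autonomous optomechanical system, and of no report of hyperchaos in the single-mode model with purely linear coupling.

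In this work we prove hyperchaos for both couplings and at every linewidth. We also find a regime with an attracting region and an explicit Lyapunov spectrum. Both results follow from a return map that becomes exact at large detuning.

***The System.*** We use the dimensionless variables of Ref. [6], and let the cavity frequency shift be proportional to $x^q$:

$$
\dot x=p,\qquad \dot p=-x-\gamma p-\frac q2P|a|^2x^{q-1},\qquad \dot a=i(\Delta-x^q)a-\frac\kappa2a+\frac12 .\tag{1}
$$

Here $P>0$ is the pump, $\Delta$ is the detuning, and $\kappa,\gamma$ are the optical and mechanical decay rates. The case $q=2$ is the system of Ref. [6], and $q=1$ is the standard linearly coupled model. The four LEs sum to $-(\kappa+\gamma)$.

We study the return map to the section $p=0$, $x>0$. For $q=2$ we identify $(x,p)$ with $(-x,-p)$, which is a symmetry of Eqs. (1). The free return time is then $T=2\pi/q$.

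For large $\Delta$, light enters the cavity only when the oscillator crosses the resonance $x^q=\Delta$. Take an oscillation of amplitude close to $\Delta^{1/q}/\cos\tau$, with $0<\tau<\pi/2$. Two crossings divide each period into a leg of duration $T_1=T-2\tau$, on which $x^q<\Delta$, and a leg of duration $T_2=2\tau$. Let $h$ be the scaled deviation of the amplitude and $z\in\mathbb C$ the scaled field. A crossing acts as the kick $S:z\mapsto z+1$, and leg $j$ acts as

$$
L_j:\quad h\mapsto h+\beta G_j|z|^2-\Gamma J_j,\qquad z\mapsto r_j z\,e^{\,i(\chi_j-\alpha_jh-\beta B_j|z|^2)} .\tag{2}
$$

Here $r_j=e^{-\kappa T_j/2}$. The constants $\alpha_j,G_j,B_j,J_j$ depend only on $q,\kappa,\tau$ and are given in Appendix A.

**Proposition.** *Fix $q$, $\kappa>0$, $\tau$, $\beta>0$, $\Gamma>0$ and arbitrary phases $\chi_1,\chi_2$. For each small $\gamma>0$ one can choose $P$ and $\Delta$ so that, as $\gamma\to0$, the return map of Eqs. (1) converges in suitable coordinates to*
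$$\mathcal K=L_2\circ S\circ L_1\circ S .$$
*The convergence is in $C^1$ on compact sets, and the return time tends to $T$.*

The picture of repeated passages through resonance is familiar from work on large-amplitude limit cycles [2,9]. At fixed $h$, each step has the form of the Ikeda map [10]. The mechanical variable $h$ supplies the extra dimension needed for hyperchaos.

***Chaos and Hyperchaos.*** By a *hyperchaotic horseshoe* we mean a compact, transitive, uniformly hyperbolic invariant set with positive topological entropy and two unstable directions. Every ergodic measure on such a set has LEs $\lambda_1\ge\lambda_2>0=\lambda_3>\lambda_4$.

**Theorem 1.** *Let $q\in\{1,2\}$ and $\kappa>0$. There is $\gamma_0>0$ such that, for every $0<\gamma<\gamma_0$, Eqs. (1) have a hyperchaotic horseshoe for a nonempty open set of $(P,\Delta)$.*

The proof is in Appendix B. The equations therefore impose no upper limit on the linewidth for hyperchaotic motion.

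Some condition on $\gamma$ is necessary. Without damping, Eqs. (1) are Hamiltonian with respect to the form $dx\wedge dp+P\,d(\mathrm{Re}\,a)\wedge d(\mathrm{Im}\,a)$. If $\gamma=\kappa$, the flow multiplies this form by $e^{-\kappa t}$. The pairing rule [11] then gives $\lambda_1+\lambda_4=\lambda_2+\lambda_3=-\kappa$. A positive $\lambda_2$ would force $\lambda_3<0$ and leave no zero exponent for the flow direction. Hence hyperchaos is impossible at $\gamma=\kappa$ for any $P$ and $\Delta$, and $\gamma_0\le\kappa$.

***Attractor and Fractal Dimension.*** A horseshoe does not attract typical initial conditions. For large $\kappa$ we obtain a statement about every initial condition in a region of phase space. We model laser phase noise by a jump $a\mapsto ae^{i\vartheta}$ at each return, with independent $\vartheta$ uniform on $[-\vartheta_0,\vartheta_0]$.

**Theorem 2.** *Let $q\in\{1,2\}$ and $\eta>0$. For all sufficiently large $\kappa$, and then all sufficiently small $\gamma>0$, there is a nonempty open set of $(P,\Delta)$ with the following properties.*

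*(i) The return map sends a box $\mathcal B$ into its interior. In coordinates $(X,Y,Z)$ on $\mathcal B$, it is within $\eta$ in $C^1$ of*
$$
(X,Y,Z)\mapsto(2-Y^2+Z,\;X,\;0).\tag{3}
$$

*(ii) There is a noise amplitude $\vartheta_0>0$, exponentially small in $\kappa$ and less than $\eta$ times the phase width of $\mathcal B$, for which $\mathcal B$ remains trapping. For every initial condition in $\mathcal B$, almost surely,*
$$
\left|\lambda_j-\frac{\ln2}{2T}\right|<\eta,\qquad j=1,2 .\tag{4}
$$

Here (4) holds for all limit points of the finite-time exponents. The proof is in Appendices C and D. The limiting value is $\ln2/2\pi\simeq0.110$ for quadratic coupling, and half of that for linear coupling. The sum rule fixes $\lambda_4$, so the Kaplan–Yorke dimension is

$$
D_{\rm KY}=3+\frac{\ln2+O(\eta)}{\kappa T+\ln2}>3 .\tag{5}
$$

Without noise, the same exponents govern most trajectories in $\mathcal B$ over any prescribed long but finite time (Appendix D).

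The map (3) is a degenerate member of the Mirá, or generalized Hénon, family. This family is a standard model of hyperchaos [12,13] and a normal form near certain homoclinic tangencies [14]. The use of small noise to control LEs follows Refs. [15–17].

***Mechanism for Hyperchaos.*** In the regime of Theorem 1, the oscillator barely passes the resonance and the two kicks almost cancel. At strong pumping, an orbit with bounded $h$ must keep the remaining light intensity nearly constant. This confines it to a curve $\Sigma$, on which successive points obey

$$
U(u_{k+1})\equiv V(u_k)+\chi\pmod{2\pi},\tag{6}
$$

with explicit functions $U$ and $V$. This is an anti-integrable limit in the sense of Ref. [18]. Similar relations arise for three-dimensional quadratic maps [19].

Away from $U'=0$, a fixed point has one strongly unstable multiplier, one strongly stable multiplier, and a third multiplier close to $V'/U'$. It has two unstable directions when $|V'|>|U'|$ and one when $|V'|<|U'|$. This gives an explicit criterion for the change of unstable dimension proposed in Ref. [6]. We show that a fixed point with $U'\approx0$ can be tuned to have a transverse homoclinic orbit, which produces the horseshoe.

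In the regime of Theorem 2, exponentially less light survives the long leg than the short one. One kick then acts linearly on perturbations, while the other supplies a quadratic fold. We tune the pump so that the direct effect of this fold on the next optical phase cancels. The fold instead changes the mechanical amplitude, which affects the phase one period later. Even and odd periods thus follow two nearly independent logistic maps, and each contributes one positive LE.

***Experimental Relevance.*** The Proposition gives a scaling law for high-quality oscillators. Apart from two phases, the limit dynamics depends on $\gamma$, $\Delta$ and $P$ only through $\gamma\Delta$ and $P\Delta^{1-2/q}$. The map $\mathcal K$ contains no fast time scale, so it is a convenient model for locating hyperchaos in linearly coupled devices.

The theorems are asymptotic, and we have not estimated their thresholds. They do not certify the particular parameter values simulated in Ref. [6]. In Theorem 2 the pump is exponentially large in $\kappa$ and the box is exponentially small, so that regime is a solvable limit and not a device proposal.

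***Conclusion.*** The single-mode optomechanical equations have hyperchaotic horseshoes for both linear and quadratic coupling at every linewidth. For large linewidth they have a trapping region in which weak phase noise leads to two positive LEs with a known limiting value. It remains open whether two positive LEs persist for infinite time on a set of positive volume when the noise is exactly zero.

## Appendix A: Reduction to the Kicked Map

Put $\varepsilon=1/\Delta$, $A=1/\cos\tau$, and

$$
x=\Delta^{1/q}A(1+\varepsilon h)\cos\phi,\qquad p=-\Delta^{1/q}A(1+\varepsilon h)\sin\phi,\qquad a=\sqrt\varepsilon\,b .
$$

Define $v(\phi)=(A\cos\phi)^q$, $D=1-v$, $\Gamma=\gamma\Delta$ and $Q=P\Delta^{1-2/q}/2A^2$. For bounded $\Gamma$ and $Q$, Eqs. (1) become

$$
\begin{aligned}
\dot h&=Q|b|^2D'-\Gamma\sin^2\phi+O(\varepsilon),\\
\dot\phi&=1+\varepsilon\left(qQ|b|^2v-\Gamma\sin\phi\cos\phi\right)+O(\varepsilon^2),\\
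\dot b&=i\left[D/\varepsilon-qvh+O(\varepsilon)\right]b-\kappa b/2+1/(2\sqrt\varepsilon).
\end{aligned}
$$

The remainders are smooth in $(\phi,h,|b|^2)$, and their derivatives obey the same bounds on compact sets. The return time is $T+O(\varepsilon)$.

Use $\phi$ as the independent variable, and set $b=e^{i\Theta/\varepsilon}w$ with $\Theta=\int_0^\phi D$. Then

$$
\begin{aligned}
h'&=Q|w|^2D'-\Gamma\sin^2\phi+O(\varepsilon),\\
w'&=\left[-\tfrac\kappa2-iqv\,(h+Q|w|^2D)+i\Gamma D\sin\phi\cos\phi\right]w+W'+O(\sqrt\varepsilon),
\end{aligned}\tag{A1}
$$

where $W(\phi)=(2\sqrt\varepsilon)^{-1}\int_0^\phi e^{-i\Theta/\varepsilon}$.

***The kicks.*** On $[0,T]$ the function $D$ has two simple zeros, $\tau$ and $T-\tau$, with $|D'|=q\tan\tau$. By van der Corput's lemma, $W$ is uniformly bounded. By stationary phase [20], $W-W_0\to0$ at every other point. Here $W_0$ is the step function that starts at zero and jumps at $\tau$ and $T-\tau$ by

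$$
k_1=c_0e^{-i\Theta(\tau)/\varepsilon-i\pi/4},\qquad k_2=c_0e^{-i\Theta(T-\tau)/\varepsilon+i\pi/4},\qquad c_0^2=\frac{\pi}{2q\tan\tau}.
$$

Dominated convergence gives $\int_0^T|W-W_0|\to0$.

In the equations for $(h,\,w-W)$, the function $W$ appears only as an argument of a smooth function. Apply Gronwall's inequality to these equations and to their variational equations. It shows that replacing $W$ by $W_0$ and dropping the remainders changes the period map by $o(1)$ in $C^1$ on compact sets. These estimates are locally uniform in $A$, $Q$ and $\Gamma$.

***The legs.*** Leg 1 is $\tau<\phi<T-\tau$, and leg 2 is $T-\tau<\phi<T+\tau$. At kick $j$ put $z=w/k_j$, and let $\beta=Qc_0^2$. Along a leg, $|z|^2$ decays as $e^{-\kappa t}$, where $t$ is the time since the leg began. Integrating (A1) gives Eq. (2), with

$$
\begin{gathered}
\alpha_j=q\int v,\qquad J_j=\int\sin^2\phi,\qquad G_j=\int e^{-\kappa t}D'=\kappa\int e^{-\kappa t}D,\\
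B_j=q\int v(t)\left[2e^{-\kappa t}D(t)+\kappa\int_0^te^{-\kappa t'}D(t')\,dt'\right]dt .
\end{gathered}\tag{A2}
$$

Unmarked integrals run over leg $j$. Exchanging the order of integration gives

$$
C_j:=B_j-\alpha_jG_j=q\int e^{-\kappa t}\left[vD+v'\int_0^tv\right]dt .\tag{A3}
$$

Let $\Phi_j=\int D$, so that $\Phi_1>0>\Phi_2$. The change of units between the two kicks, together with the factor $e^{i\Theta(T)/\varepsilon}$, gives $\chi_1=\Delta\Phi_1-\pi/2$ and $\chi_2=\Delta\Phi_2+\pi/2$. These hold up to terms proportional to $\Gamma$ that do not depend on the state.

As coordinates on the section $\phi=0$, we use the values of $(h,z)$ that the limit equations would reach just before the first kick. The limit map is then $\mathcal K$. A rotation of $a$ on the section rotates $z$ by the same angle and leaves $h$ unchanged.

***Choice of parameters.*** Since $A\,d\Phi_j/dA=-q(T_j-\Phi_j)$,

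$$
A\,\Phi_2^2\,\frac{d}{dA}\frac{\Phi_1}{\Phi_2}=q\,(\Phi_1T_2-\Phi_2T_1)>0 .
$$

Given small $\gamma$, choose target values for $\Delta\Phi_1$ and $\Delta\Phi_2$ that lie within $2\pi$ of $\Gamma\Phi_j/\gamma$ and yield the desired phases. Their ratio is matched by changing $A$ by $O(\gamma)$. Their size is then matched by $\Delta=\Gamma/\gamma+O(1)$. Finally, choose $P$ to give the desired $\beta$. This proves the Proposition. ∎

## Appendix B: The Hyperchaotic Horseshoe

We use the Smale–Birkhoff theorem [21]. It states that a hyperbolic fixed point of a diffeomorphism with a transverse homoclinic orbit lies in a transitive hyperbolic set of positive entropy. The unstable dimension is constant on that set. The hypothesis persists under perturbations that are $C^1$-small on compact sets, so it suffices to verify it for a limit of the return maps.

***Nearly cancelling kicks.*** Consider the conjugate map $S\circ L_2\circ S\circ L_1$. Let $\tau\to0$ with

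$$z=\tau\zeta,\qquad \beta=\hat\beta/\tau^2,\qquad \chi_2=\pi+\beta B_2 .$$

By (A2), $\alpha_2=2q\tau+O(\tau^3)$, while $G_2$, $B_2$ and $J_2$ are $O(\tau^3)$. Hence $S\circ L_2\circ S$ changes $h$ by $O(\tau)$, and it sends $\tau\zeta$ to

$$
1-e^{-\kappa\tau}(1+\tau\zeta)\,e^{-2iq\tau h+O(\tau^2)}=\tau(\kappa+2iqh-\zeta)+O(\tau^2).
$$

The coefficients of leg 1 tend to limits $r=e^{-\kappa T/2}$ and $\alpha,G,B,J$. These are the integrals (A2) over $[0,T]$ with $v=\cos^qt$. Clearly $G,J>0$. For $q=2$ we have $B>0$, because $v,D\ge0$. For $q=1$ we have $\alpha=0$, and (A3) gives $B=-G/\kappa$. In both cases $\mu:=B/G\ne0$. Put $\tilde\mu=\mu-\alpha$.

The maps therefore converge, in $C^1$ on compact sets, to the diffeomorphism

$$
\begin{aligned}
h_{k+1}&=h_k+(|\zeta_k|^2-R^2)/\delta,\\
\zeta_{k+1}&=\kappa+2iqh_{k+1}+r|\zeta_k|e^{i\theta_{k+1}},\\
\theta_{k+1}&\equiv\arg\zeta_k+\tilde\mu h_k-\mu h_{k+1}+\chi .
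\end{aligned}\tag{B1}
$$

Here $\equiv$ denotes equality modulo $2\pi$. The parameters $\delta=1/(\hat\beta G)>0$, $R^2=\Gamma J\delta>0$ and $\chi=\chi_1+\pi-\hat\beta BR^2$ can be chosen freely.

Let $N(n,\theta,h)$ and $\Psi(n,\theta,h)$ be the squared modulus and the argument of $\kappa+2iqh+r\sqrt n\,e^{i\theta}$. With $n_k=R^2+\delta(h_{k+1}-h_k)$, orbits of (B1) correspond to sequences $(\theta_k,h_k)$ satisfying

$$
n_k=N(n_{k-1},\theta_k,h_k),\qquad \theta_{k+1}+\mu h_{k+1}\equiv\Psi(n_{k-1},\theta_k,h_k)+\tilde\mu h_k+\chi .\tag{B2}
$$

These equations remain regular at $\delta=0$.

***The curve.*** At $\delta=0$, the first equation defines the curve $\Sigma$. For $R>\kappa/(1-r)$ it consists of two circles $\Sigma_\pm$ parametrized by $\theta$. On them,

$$
\Psi=\psi_\pm=\pm\arccos\left(r\cos\theta+\frac\kappa R\right),\qquad h=H_\pm=\frac R{2q}\left(\sin\psi_\pm-r\sin\theta\right),
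$$

and $N_h=4qR\sin\psi_\pm\neq0$. The second equation in (B2) becomes Eq. (6), with

$$
U=\theta+\mu H_\pm,\qquad V=\psi_\pm+\tilde\mu H_\pm .
$$

From here on, primes on $U$, $V$, $H$ and $\psi$ denote derivatives with respect to $\theta$.

**Lemma 1.** *For some $R$ there are distinct points $c,\bar c\in\Sigma$ such that $U'(c)=0$, $V'(c)\ne0$, $U(c)\equiv U(\bar c)$ and $V(c)\equiv V(\bar c)$.*

*Proof.* As $R\to\infty$,
$$2qH_\pm/R\to\pm\sqrt{1-r^2\cos^2\theta}-r\sin\theta$$
in $C^2$. With the upper sign the limit is at least $1-r$, and it has nondegenerate critical points at $\theta=\pm\pi/2$. With the lower sign it is at most $-(1-r)$.

By the implicit function theorem in $1/R$, the function $U$ has a critical point on $\Sigma_+$ near each of $\pm\pi/2$ for $R\ge R_0$. At these points $H'=-1/\mu$, so $V'\to\pm r-\tilde\mu/\mu$. At least one of the two limits is nonzero. Call the corresponding point $c(R)$, and enlarge $R_0$ so that $V'(c)\neq0$. The point $c(R)$ depends continuously on $R$.

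Suppose first that $\tilde\mu>0$. For an integer $\ell$, consider the closed plane curve $u\mapsto e^{V(u)+2\pi\ell+iU(u)}$, $u\in\Sigma_-$, and the point $e^{V(c)+iU(c)}$. The curve winds once around the origin. Fix $\ell$ so large that, at $R=R_0$, the point has smaller modulus than every point of the curve. The winding number of the curve about the point is then one.

As $R\to\infty$, $V(c)-V(u)\to+\infty$ uniformly on $\Sigma_-$, so this winding number becomes zero. The point must therefore lie on the curve for some $R$, which gives $\bar c$. If $\tilde\mu<0$, take $\ell$ large and negative and exchange the two winding numbers.

If $\tilde\mu=0$, then $V=\psi_+$ is even on $\Sigma_+$. Take $\bar c=-c\in\Sigma_+$. The difference $U(c)-U(-c)=2c-(\mu Rr/q)\sin c$ is continuous and unbounded in $R$. It therefore belongs to $2\pi\mathbb Z$ for some $R$. ∎

***A homoclinic sequence.*** Fix this $R$. Choose an interval $I$ around $c$, with $\bar c$ outside its closure, on which $|U'|\le\frac12\min_I|V'|$ and $V'\ne0$.

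The function $V$ is analytic and nonconstant on each circle. We can therefore pick $u_0$ arbitrarily close to $\bar c$ with $V'(u_0)\neq0$. Let $u_*$ be the point near $c$ with $V(u_*)\equiv V(u_0)$, and set $\chi=U(u_*)-V(u_*)$.

Near $c$, the backward map $V^{-1}\circ(U-\chi)$ fixes $u_*$ and contracts by at least a factor of two. As $u_0\to\bar c$, Lemma 1 gives $U(u_0)-\chi\to V(c)$ modulo $2\pi$. So $u_0$ has a predecessor $u_{-1}$ close to $u_*$, and the further predecessors $u_{-2},u_{-3},\dots$ converge to $u_*$. Put $u_k=u_*$ for $k\ge1$. This is a nonconstant solution of Eq. (6) that tends to $u_*$ in both time directions.

Its linearization is the operator

$$
(\xi_k)\mapsto\left(U'(u_{k+1})\,\xi_{k+1}-V'(u_k)\,\xi_k\right).
$$

The numbers $|V'(u_k)|$ are bounded away from zero, and $|U'(u_{k+1})/V'(u_k)|\le\frac12$ for all but two values of $k$. A Neumann series therefore inverts this operator on the Banach space of sequences that vanish at $\pm\infty$. Since $N_h\ne0$, the linearization of the full system (B2) at $\delta=0$ is invertible as well.

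The constant sequence $u_*$ solves (B2) for every $\delta$. By the implicit function theorem, the homoclinic sequence continues to small $\delta>0$, and its linearization remains invertible.

***Two unstable directions.*** Linearize (B2) at $u_*$, with perturbations proportional to $\Lambda^k$. The multipliers are the roots of

$$
\Lambda\det\begin{pmatrix}-N_\theta&\delta(\Lambda-1)(1-N_n/\Lambda)-N_h\\ \Lambda-\Psi_\theta&\mu\Lambda-\tilde\mu-\Psi_h-\delta\Psi_n(\Lambda-1)/\Lambda\end{pmatrix}
=N_h\,\Lambda\,(U'\Lambda-V')-\delta\left(\Lambda^3+\cdots\right).
$$

We used $H'=-N_\theta/N_h$. The omitted terms have lower degree and are independent of $\delta$. As $\delta\to0$ the roots tend to $0$, $V'/U'$ and $\infty$, which gives the criterion stated in the main text.

At $u_*$ we have $|V'|>|U'|$. By Rouché's theorem, for small $\delta$ exactly one root lies inside the unit circle and the other two lie outside it.

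The unstable and stable manifolds thus have dimensions two and one. A common tangent vector along the homoclinic orbit would give a solution of the linearized equations that decays in both time directions. Invertibility excludes this, so the intersection is transverse.

Fix such a $\delta$, then take $\tau$ small, and then apply the Proposition. The fixed point and its transverse homoclinic orbit persist in Eqs. (1) for every sufficiently small $\gamma$, and under small changes of $(P,\Delta)$. The Smale–Birkhoff theorem gives Theorem 1. For $q=2$, the horseshoe lifts through the symmetry to the original phase space. ∎

## Appendix C: The Large-Linewidth Limit

Take $\tau=\pi/6$. Then $T_1>T_2$, and both $\alpha_j$ are nonzero and independent of $\kappa$. Expanding the Laplace integrals (A2) and (A3) at $t=0$ gives

$$
G_{1,2}=\pm\frac{q\tan\tau}{\kappa}+\frac{D''(\tau)}{\kappa^2}+O(\kappa^{-3}),\qquad C_j=-\frac{q^2A^2}{\kappa^3}+O(\kappa^{-4}).
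$$

For the second formula, note that the bracket in (A3) equals $\frac12(v''-v'^2)t^2+O(t^3)$, and that $v''-v'^2=-qA^2$ at a crossing. Also, $D''(\tau)=1$ for $q=1$ and $D''(\tau)=4/3$ for $q=2$.

It follows that $G_1+G_2$ is positive and of order $\kappa^{-2}$. The $B_j$ are of exact order $\kappa^{-1}$, and

$$f_j:=C_j/B_j=1-\alpha_jG_j/B_j$$

are of exact order $\kappa^{-2}$.

***Parameters.*** Write the field before the first kick as $z=r_2\sqrt n\,e^{i\theta}$, and let $\theta_1$ be its phase before the second kick. The intensities after the two kicks are

$$
n_1=1+2r_2\sqrt n\cos\theta+r_2^2n,\qquad n_2=1+2r_1\sqrt{n_1}\cos\theta_1+r_1^2n_1 .
$$

The next value of $n$ is $n_2$. Let $n_1^*,n_2^*=1+O(r_2)$ solve these equations with $\theta=0$, $\theta_1=\theta_1^*=\pm\pi/2$ and $n=n_2$. Choose $\beta>0$ and the sign of $\theta_1^*$ so that

$$
-2\beta r_1\sqrt{n_1^*}\,\sin\theta_1^*=\omega:=\frac{\alpha_2G_1}{B_1B_2}.\tag{C1}
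$$

Define

$$
K=\beta r_2\sqrt{n_2^*},\qquad s=\frac1{KG_1f_2(\alpha_2f_1)^2},\qquad l=r_2^2+\frac{r_2}{\sqrt{n_2^*}} .
$$

Up to powers of $\kappa$, $K$ is of order $r_2/r_1$. So $K$ is exponentially large, while $s$ and $l$ are exponentially small.

Fix a real number $M$. Choose $\Gamma,\chi_1,\chi_2$ so that the point $(h,\theta,n)=(0,0,n_2^*)$ has $\theta_1=\theta_1^*$ and is mapped to $(sM,0,n_2^*)$. This requires
$$\Gamma(J_1+J_2)=\beta(G_1n_1^*+G_2n_2^*)-sM,$$
which is positive for large $\kappa$.

***Rescaling.*** Introduce coordinates by

$$
h=sX,\qquad \theta=-\alpha_2f_1sY,\qquad \beta lG_1f_2\,(n-n_2^*)=sZ .
$$

Let $\mathcal E$ denote any function whose $C^1$ norm on a fixed compact set of $(X,Y,Z)$ is $O(e^{-c\kappa})$ for some $c>0$. Multiplication by a power of $\kappa$ preserves this class.

Put $\nu_j=\beta(n_j-n_j^*)$. Up to powers of $\kappa$, $\theta$ is $O(s)$ and $n-n_2^*$ is $O(s^2)$. The phase of the field just after kick $j$ varies by $s\mathcal E$, because the incoming amplitude is exponentially small. Taylor expansion of the successive steps gives

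$$
\begin{aligned}
\nu_1&=-K\theta^2+\beta l(n-n_2^*)+s\mathcal E=\frac{s(Z-Y^2)}{G_1f_2}+s\mathcal E,\\
\theta_1-\theta_1^*&=-\alpha_1h-B_1\nu_1+s\mathcal E,\\
\nu_2&=-\omega(\alpha_1h+B_1\nu_1)+s\mathcal E,\\
\theta_{\rm new}&=-\alpha_2(h+G_1\nu_1)-B_2\nu_2+s\mathcal E,\\
h_{\rm new}&=sM+h+G_1\nu_1+G_2\nu_2 .
\end{aligned}
$$

By (C1), $\nu_1$ cancels from $\theta_{\rm new}$. We obtain

$$
\theta_{\rm new}=-\alpha_2f_1h+s\mathcal E,\qquad h_{\rm new}=sM+b_0h+G_1f_2\nu_1+s\mathcal E,
$$

where $b_0=1-(1-f_1)(1-f_2)=O(\kappa^{-2})$. Also $Z_{\rm new}=lG_1f_2\nu_2/s=\mathcal E$. Thus the map is

$$
F(X,Y,Z)=(M+b_0X-Y^2+Z,\;X,\;0)+\mathcal E .\tag{C2}
$$

Its Jacobian determinant is $r_1^2r_2^2=e^{-\kappa T}$.

Now fix $\kappa$ and apply the Proposition. For all small $\gamma$ and an open set of $(P,\Delta)$, the exact return map also has the form (C2), with determinant at least $e^{-\kappa T}/2$.

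***The trapping region.*** Take $0<\sigma<1/100$, $M=2-4\sigma$, and

$$
\mathcal B=\left\{|X|\le2-\tfrac72\sigma,\quad|Y|\le2-2\sigma,\quad|Z|\le\tfrac14\sigma\right\}.
$$

With $\vartheta_0=|\alpha_2f_1s|\,\sigma$, a phase jump adds to $Y$ a variable $\xi$ that is uniform on $[-\sigma,\sigma]$. Up to errors that vanish as $\kappa\to\infty$, the image of $\mathcal B$ satisfies

$$
-2+\tfrac{15}4\sigma-4\sigma^2\le X\le2-\tfrac{15}4\sigma,\qquad |Y+\xi|\le2-\tfrac52\sigma,\qquad Z=0 .
$$

So $\mathcal B$ is trapping with or without noise. Taking $\sigma$ small proves all of Theorem 2 except Eq. (4).

## Appendix D: The Lyapunov Exponents

Let $(X_k,Y_k,Z_k)$ be the state after the $k$th phase jump. Given the past, $Y_k$ has a density bounded by $1/2\sigma$. In the limit $\kappa\to\infty$, the even and odd subsequences of $Y_k$ each follow the chain

$$
y_{j+1}=2-y_j^2-d_{j+1}
$$

on $I_\sigma=[-2+2\sigma,\,2-2\sigma]$. The $d_j$ are independent and uniform on $[3\sigma,5\sigma]$. Below, $C$ denotes constants that may depend on $\sigma$ but not on $m$ or $\kappa$.

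**Lemma 2.** *Let $y_0\in I_\sigma$ have density at most $1/2\sigma$, and let $\Pi_m=\prod_{j<m}|2y_j|$. Then $\mathbb E\,\Pi_m\le C2^m$. Given $\eta>0$, for all sufficiently small $\sigma$ we also have $\mathbb E\ln\Pi_m\ge m(\ln2-\eta)-C$.*

*Proof.* For fixed noise, $y_0\mapsto y_m$ has at most $2^m$ monotone branches. Each has an image of length at most 4, and the absolute value of the derivative is $\Pi_m$. This gives the first bound.

Call $y$ *high* if $y>2-\sqrt\sigma$. After a high value $y_j$ we have $y_{j+i}+2\le4^i\sqrt\sigma$ for $i\geq1$. High values are therefore separated by at least $m_\sigma=\log_4(1/\sqrt\sigma)$ steps.

Let $e(y)=1/14$ for high $y$ and $e(y)=1$ otherwise. On functions on $I_\sigma$, define

$$
(\mathcal Lg)(y)=e(y)\,\mathbb E_d\sum_{y'\in I_\sigma:\;2-y'^2=y+d}g(y')\,|2y'|^{-3/2}.
$$

If $g_0$ is the initial density, a change of variables gives
$$\int\mathcal L^mg_0=\mathbb E\Big[\Pi_m^{-1/2}\prod_{j=1}^me(y_j)\Big].$$

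Let $\rho(y)=(4-y^2)^{-3/4}$ for $|y|<2$, and let $\rho=0$ otherwise. Substitution gives $\mathcal L\rho\le2^{-1/2}e(y)\,\mathbb E\rho(y+d)$. With $t=2-y$,

$$
\frac{\mathbb E\rho(y+d)}{\rho(y)}\le\mathbb E\left[\left(\frac t{t-d}\right)^{3/4}\mathbf 1_{d<t}\right].
$$

If $y$ is not high, the right side is at most $(1-5\sqrt\sigma)^{-3/4}$. It is always at most 14. Indeed, it is at most $2^{3/4}$ for $t\ge10\sigma$, and otherwise at most
$$\frac{(10\sigma)^{3/4}}{2\sigma}\int_0^{2\sigma}u^{-3/4}\,du=4\cdot5^{3/4}<14 .$$

Hence $\mathcal L\rho\le2^{-1/2}(1-5\sqrt\sigma)^{-3/4}\rho$. Since $g_0\le C\rho$ and $\rho$ is integrable,

$$
\mathbb E\,\Pi_m^{-1/2}\le C\left[2^{-1/2}\,(1-5\sqrt\sigma)^{-3/4}\,14^{1/m_\sigma}\right]^m .
$$

The bracket tends to $2^{-1/2}$ as $\sigma\to0$. Jensen's inequality completes the proof. ∎

Fix such a $\sigma$. Let $s_1\ge s_2\ge s_3$ be the singular values of the Jacobian over $n$ returns.

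***Block estimates.*** Consider a block of $2m$ returns, conditioned on the past. In the limit $\kappa\to\infty$, each nonzero entry of its Jacobian has modulus $\Pi_m$ or $\Pi_{m-1}$ for one of the two chains. By Lemma 2 and Jensen's inequality, the expectation of $\ln^+$ of the norm is at most $m\ln2+C$. The expectation of $\sum\ln|2Y_k|$ over the block is at least $2m(\ln2-\eta)-C$.

Fix $m\ge C/\eta$. For large $\kappa$, the exact process obeys the same bounds up to an additional error $\eta m$, uniformly in the past. This holds because trajectories and Jacobians converge uniformly over a block, and the density bound makes $\ln|2Y_k|$ uniformly integrable.

The density bound also controls second moments. The strong law for martingale differences then gives, almost surely,

$$
\limsup\frac{\ln s_1}n\le\frac{\ln2}2+\eta,\qquad \liminf\frac1n\sum_{k<n}\ln|2Y_k|\ge\ln2-2\eta .\tag{D1}
$$

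***Growth of areas.*** Let $\epsilon=O(e^{-c\kappa})$ bound the error in (C2). Transport a tangent plane along the trajectory, starting from the $XY$ plane. Its unit normal $\mathbf n$ at step $k$ is determined before the $k$th phase jump. By (C2), the area vector of its image is

$$
(n_Y+2Y_kn_Z)\,\mathbf e_Z+O(\epsilon).
$$

Call step $k$ *good* if $|n_Y+2Y_kn_Z|\ge\sqrt\epsilon$, and *bad* otherwise. After a good step, $\mathbf n=\pm\mathbf e_Z+O(\sqrt\epsilon)$. Call the plane *steep* if $n_Y^2+n_Z^2<c_1^2$, where $c_1$ is a small absolute constant.

If the plane is not steep, the conditional probability of a bad step is $O(\sqrt\epsilon)$. For $|n_Z|\ge c_1/10$ this follows from the density bound. For smaller $|n_Z|$ the step is always good.

A steep plane contains a vector within $O(c_1)$ of $\mathbf e_Z$. The Jacobian maps this vector to within $O(c_1+\epsilon)$ of $\mathbf e_X$, so the next plane is not steep. Every steep step is therefore preceded by a bad step that is not steep. By the martingale strong law, bad steps almost surely have upper frequency $O(\sqrt\epsilon)$.

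If the preceding step was good and $|Y_k|\ge\epsilon^{1/4}$, the area is multiplied by $|2Y_k|\,(1+O(\epsilon^{1/4}))$. The remaining steps have upper frequency $O(\epsilon^{1/4})$. At each of them the area factor is at least $|\det DF|/\|DF\|\ge e^{-\kappa T}/C$, while $|2Y_k|\le4$.

The product $s_1s_2$ is at least the area growth of any plane. With (D1), this gives

$$
\liminf\frac{\ln(s_1s_2)}n\ge\ln2-2\eta-O(\kappa\epsilon^{1/4}).
$$

The last term vanishes as $\kappa\to\infty$. For large $\kappa$ we conclude that, almost surely,

$$
\frac{\ln2}2-4\eta\le\liminf\frac{\ln s_2}n\le\limsup\frac{\ln s_1}n\le\frac{\ln2}2+\eta .
$$

The return time tends to $T$ as $\gamma\to0$. Dividing by it and rescaling $\eta$ proves Eq. (4), and with it Theorem 2. ∎

***Finite times without noise.*** Let $g(y)=2-y^2$. At $Z=0$, the Jacobian of $2m$ iterates of the map (3) has two nonzero singular values,

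$$
|(g^m)'(X)|\qquad\text{and}\qquad\left[(g^m)'(Y)^2+(g^{m-1})'(g(Y))^2\right]^{1/2}.
$$

We have the identity
$$|(g^m)'(y)|=2^m\sqrt{\frac{4-g^m(y)^2}{4-y^2}},$$
and $g$ preserves the measure $dy/\sqrt{4-y^2}$. Outside a fraction $\eta/2$ of the square $[-2,2]^2$, both singular values are therefore within a factor $C_\eta$ of $2^m$, uniformly in $m$.

Fix any sufficiently large $m$, and then take $\sigma$ small, $\kappa$ large and $\gamma$ small. By continuity, for all but a fraction $\eta$ of the initial conditions in $\mathcal B$, the two leading noiseless exponents over $2m$ returns satisfy Eq. (4). These finite-time exponents are measured in the coordinates $(X,Y,Z)$.
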